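\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bd}{\mathbf d}
\numberwithin{equation}{section}

\title[Sum-free subsequences in cyclic groups]{The exact constant for sum-free subsequences in cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every sequence of \(\ell\) nonzero elements of a cyclic group has a
sum-free subsequence with at least \(\ell/3\) terms. We find the best
possible proportion in \(\Z/n\Z\) for every \(n\). We also find it in
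every abelian group whose order is a prime power or has a prime
factor congruent to \(1\) modulo \(3\). A single probability measure
gives both bounds in the remaining cyclic groups: on the dual group
it selects a sum-free set, and on the group itself it gives every
sum-free set mass at most \(1/3\).
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A subset \(A\) of an abelian group is \emph{sum-free} when
\((A+A)\cap A=\varnothing\), and a sequence is sum-free when the set
of its terms is. For a nontrivial abelian group \(G\), let \(c(G)\) be
the largest number such that, for every \(\ell\), each sequence of
\(\ell\) nonzero elements of \(G\) has a sum-free subsequence with at
least \(c(G)\ell\) terms.

The random dilation argument of Erd\H{o}s \cite{erdos} gives
\(c(\Z)\ge1/3\). Equality was established by Eberhard, Green and
Manners \cite{egm}, and there is a second proof by Eberhard
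\cite{eberhard}. Alon and Kleitman \cite{ak} introduced the problem
for other groups. They showed that \(c(G)\ge2/7\) for all \(G\), and
that the groups \((\Z/7\Z)^r\) rule out any larger universal
constant. They also obtained better bounds for some special families,
which leaves the problem of finding the constant of a prescribed
group. To our knowledge this was open for general cyclic groups, even
as to whether the constant is at least \(1/3\).

For the one sequence that lists each nonzero element of a finite
group once, the answer is known from work of Diananda and Yap
\cite{dy}, Rhemtulla and Street \cite{rs}, and Green and Ruzsa
\cite{gr}. That sequence is usually not the worst one. Our main
result solves the problem for all finite cyclic groups.

\begin{theorem}\label{thm:cyclic}
Let \(n\ge2\). If \(n\) has a prime factor congruent to \(1\) modulo
\(3\), then \(c(\Z/n\Z)=1/3\). Otherwise
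\[
 c(\Z/n\Z)=\frac13\Biggl(1-\frac1n
 \prod_{\substack{p\mid n\\ p\equiv2\ (3)}}\frac{2p}{p+1}\Biggr)^{-1}.
\]
\end{theorem}

For example, the constants for \(n=6,8,10\) are \(3/7,2/5,3/7\).
In the second case of the theorem, an extremal sequence lists each
nonzero residue \(x\) exactly \(2^j\) times, where \(j\) is the number
of primes \(p\equiv2\pmod3\) dividing \(\gcd(x,n)\).

Theorem~\ref{thm:cyclic} is a case of the next statement. For a finite
abelian group \(G\) and a prime \(p\), define \(r_p\) by
\(|G/pG|=p^{r_p}\), and put
\[
 \theta(G)=\frac1{|G|}
 \prod_{\substack{p\mid |G|\\ p\equiv2\ (3)}}\frac{p+p^{r_p}}{p+1}.
\]

\begin{theorem}\label{thm:general}
Let \(G\) be a nontrivial finite abelian group.
\begin{enumerate}
\item[(i)] If some prime \(p\equiv1\pmod3\) divides \(|G|\), then
\[
 c(G)=\min_{\substack{p\mid |G|\\ p\equiv1\ (3)}}
 \frac{p^{r_p}-p^{r_p-1}}{3(p^{r_p}-1)}.
\]
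\item[(ii)] If no such prime divides \(|G|\), then
\[
 c(G)\ge\frac1{3(1-\theta(G))}.
\]
Equality holds if \(G\) is cyclic, or if at most one prime
\(p\equiv2\pmod3\) divides \(|G|\).
\end{enumerate}
\end{theorem}

We do not prove equality in (ii) for noncyclic groups whose order has
several prime factors congruent to \(2\) modulo \(3\). The lower bound
is nevertheless enough to identify all abelian groups, finite or
infinite, in which the theorem of Erd\H{o}s remains true.

\begin{corollary}\label{cor:third}
A nontrivial abelian group \(G\) has \(c(G)\ge1/3\) if and only if it
has no subgroup \((\Z/p\Z)^2\) with \(p\equiv1\pmod3\) prime.
\end{corollary}

This applies to \(\R/\Z\) and to the multiplicative group of any field
with more than two elements.

\subsection*{Outline of the proof}
For the lower bound we pull back the middle third of the circle by a
random character. The proof of the \(2/7\) bound in \cite{ak} mixes
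the middle third with its preimage under doubling. We extend this
device by multiplying the character by each prime \(p\equiv2\pmod3\)
with probability \(1/(p+1)\). The rounding errors at these primes then
cancel exactly.

For the upper bound we use the same multipliers to weight the
subgroups \(dG\). Extra weight on multiples is also how periodic
sum-free sets are handled in \cite{egm}. Here the resulting
inequality, Proposition~\ref{prop:weighted}, must have no error term,
since every nonempty pullback of the middle third attains it.
Section~\ref{sec:structure} describes a sum-free set on a subgroup
where its density exceeds \(1/3\). Section~\ref{sec:index} shows that
this excess forces a deficit in a larger subgroup, unless the
description extends to it. Section~\ref{sec:pairing} assigns a deficit
to each excess in a cyclic group, and shows that a deficit assigned
more than once is large enough to cover all its claims.

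\section{From a weighted bound to the exact constant}\label{sec:weights}

Groups are finite and abelian unless stated otherwise. A
\emph{character} of \(G\) is a homomorphism \(G\to\T=\R/\Z\), and
\(\widehat G\) is the group of characters. The arc \(I=[1/3,2/3)\)
is sum-free in \(\T\). Hence
\[
 M(\psi)=\{x\in G:\psi(x)\in I\}
\]
is sum-free for every character \(\psi\).

Let \(C_m\) be the subgroup of \(\T\) of order \(m\). A character of
order \(m\) takes all values in \(C_m\) equally often. Let \(g(m)\) be
\(0\), \(1/m\) or \(-1/m\) according as \(m\equiv0,1\) or \(2\pmod3\).
The function \(g\) is completely multiplicative, and
\begin{equation}\label{eq:third}
 \frac{|C_m\cap I|}{m}=\frac{1-g(m)}3.
\end{equation}

Let \(P\) be the set of primes \(p\equiv2\pmod3\) dividing \(|G|\).
Let \(D\) be the set of squarefree products of these primes, including
\(1\). Choose a random \(\bd\in D\) by including each \(p\in P\)
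independently with probability \(1/(p+1)\). Thus
\(\Prob(\bd=d)=\kappa/d\), where \(\kappa=\prod_{p\in P}p/(p+1)\).
Define a probability measure on \(G\) by
\begin{equation}\label{eq:nu}
 \nu(A)=\E\frac{|A\cap\bd G|}{|\bd G|}
       =\kappa\sum_{d\in D}\frac{|A\cap dG|}{d\,|dG|}.
\end{equation}
Since \(|dG|=|G|/\prod_{p\mid d}p^{r_p}\), we have
\(\nu(\{0\})=\theta(G)\).

\begin{proposition}\label{prop:weighted}
Suppose no prime congruent to \(1\) modulo \(3\) divides \(|G|\), and
either \(G\) is cyclic or \(|P|\le1\). Then \(\nu(A)\le1/3\) for every
sum-free \(A\subseteq G\).
\end{proposition}

The proof is completed in Section~\ref{sec:proof}. In the rest of this
section we deduce the results of the introduction.

\subsection{Cancelling the rounding error}

\begin{lemma}\label{lem:cancel}
Suppose no prime congruent to \(1\) modulo \(3\) divides \(|G|\).
For every divisor \(m>1\) of \(|G|\),
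\begin{equation}\label{eq:cancel}
 \E\, g\bigl(m/\gcd(m,\bd)\bigr)=0.
\end{equation}
Consequently \(\nu(M(\psi))=1/3\) for each nontrivial character
\(\psi\). If \(\chi\in\widehat G\) is uniform and independent of
\(\bd\), then \(\Prob(\bd\chi(x)\in I)=1/3\) for each \(x\ne0\).
\end{lemma}

\begin{proof}
If \(3\mid m\), the quantity averaged in \eqref{eq:cancel} is always
zero. Otherwise all prime factors of \(m\) lie in \(P\). By
multiplicativity and independence, the mean is
\[
 g(m)\prod_{p\mid m}\Bigl(\frac p{p+1}+\frac1{(p+1)g(p)}\Bigr).
\]
The product is nonempty, and each factor vanishes because
\(g(p)=-1/p\).

A character of order \(m\) restricts to a character of order
\(m/\gcd(m,d)\) on \(dG\). Likewise, if \(x\) has order \(m\), then
\(d\chi(x)\) is uniform on \(C_{m/\gcd(m,d)}\). Both consequences now
follow from \eqref{eq:third}.
\end{proof}

\subsection{Choosing the character}

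\begin{proof}[Proof of Theorems~\ref{thm:cyclic} and~\ref{thm:general}
assuming Proposition~\ref{prop:weighted}]
Consider (ii) first. The character \(\bd\chi\) in
Lemma~\ref{lem:cancel} is trivial with probability
\(\E|\bd\widehat G|^{-1}=\theta(G)<1\), and then \(M(\bd\chi)\) is
empty. Conditional on being nontrivial, it gives a sum-free set that
contains each nonzero element with probability
\(1/(3(1-\theta(G)))\). Linearity of expectation proves the lower
bound.

The values of \(\nu\) are rational, so some sequence lists each
nonzero \(x\) with multiplicity proportional to \(\nu(\{x\})\). When
Proposition~\ref{prop:weighted} applies, a sum-free set contains a
proportion at most \(1/(3(1-\theta(G)))\) of its terms. This proves
(ii).

For (i), write \(G=G'\times\prod_pG_p\), where \(G_p\) runs over the
Sylow subgroups for the primes \(p\equiv1\pmod3\) dividing \(|G|\).
Use the character \(\bd\chi\) on \(G'\). Independently on each
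\(G_p\), use a uniform character in
\(\widehat{G_p}\setminus p\widehat{G_p}\). Let \(\psi\) be the sum of
these characters. Writing \(U\) for uniform measure, the law on
\(\widehat{G_p}\) is
\[
 \frac{p^{r_p}U(\widehat{G_p})-U(p\widehat{G_p})}{p^{r_p}-1}.
\]
Thus the law of \(\psi\) is a linear combination, with coefficients
summing to one, of uniform measures on product subgroups of
\(\widehat G\). Under each such measure, \(\psi(x)\) is uniform on
some \(C_m\), where \(m\) is the product of the orders contributed by
the factors. For \(x=(x',(x_p)_p)\), equation \eqref{eq:third} and the
multiplicativity of \(g\) therefore give
\[
 \Prob(\psi(x)\in I)=\frac13\Bigl(1-\gamma'\prod_p\gamma_p\Bigr).
\]
Here the factor belonging to a zero component of \(x\) is one.
If \(x'\ne0\), then \(\gamma'=0\) by \eqref{eq:cancel}. If \(x_p\) has
order \(p^a>1\), then
\[
 \gamma_p=\frac{p^{r_p}p^{-a}-p^{1-a}}{p^{r_p}-1}
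 =p^{1-a}\,\frac{p^{r_p-1}-1}{p^{r_p}-1}.
\]
All factors lie in \([0,1]\). For \(x\ne0\) their product is at most
\(\max_p(p^{r_p-1}-1)/(p^{r_p}-1)\), which proves the lower bound
in (i).

Rhemtulla and Street \cite{rs} showed that, for \(p\equiv1\pmod3\),
the largest sum-free subset of \((\Z/p\Z)^r\) has
\((p^r-p^{r-1})/3\) elements; see also \cite{gr}. The nonzero elements
of a subgroup \((\Z/p\Z)^{r_p}\) of \(G\) thus give the matching upper
bound. Theorem~\ref{thm:cyclic} is the case in which \(r_p=1\) for all
\(p\) dividing \(|G|\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:third}]
For \(p\equiv1\pmod3\) we have \(c((\Z/p\Z)^2)=p/(3(p+1))<1/3\).
Conversely, suppose \(G\) has no such subgroup. A finite sequence of
nonzero elements generates a group \(\Z^s\times F\) with \(F\) finite.
Reduce \(\Z^s\) modulo a power of \(3\) so large that every term
remains nonzero. The quotient has \(r_p\le1\) for all
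\(p\equiv1\pmod3\), so its constant is at least \(1/3\) by
Theorem~\ref{thm:general}. The preimage of a sum-free set is sum-free,
and the result follows.
\end{proof}

\section{Structure above density one third}\label{sec:structure}

Call \(M(\psi)\) a \emph{large third} if the order of \(\psi\) is
congruent to \(2\) modulo \(3\). By \eqref{eq:third}, these are exactly
the sets \(M(\psi)\) of density greater than \(1/3\).

A set is \emph{aperiodic} if no nonzero translation preserves it.
We use two classical results about nonempty subsets \(X,Y\) of a
group. Kneser's theorem \cite{kneser} gives
\(|X+Y|\ge|X|+|Y|-1\) whenever \(X+Y\) is aperiodic. Kemperman's
theorem \cite[Theorem~2.1]{kemperman} says that if \(|X|,|Y|\ge2\) and
\(|X+Y|\le|X|+|Y|-1\), then \(X+Y\) is an arithmetic progression or is
quasi-periodic. The latter means that, for some nontrivial subgroup
\(F\), it is a nonempty union of \(F\)-cosets together with a subset
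of one further \(F\)-coset.

Applying Kneser's theorem to dense sum-free sets is standard
\cite{dy,gr}. We need a version for three nested sets.

\begin{lemma}\label{lem:nested}
Let \(\varnothing\ne Y\subseteq X\subseteq Z\) be subsets of a group
\(Q\), with \(Z=-Z\) and \((X-Y)\cap Z=\varnothing\). If
\(|X|+|Y|>2|Q|/3\), then \(Z\) is contained in a large third of \(Q\).
\end{lemma}

\begin{proof}
Pass to the quotient by the stabilizer of \(X-Y\). The images satisfy
the same hypotheses, and large thirds pull back to large thirds. We
may therefore assume that \(X-Y\) is aperiodic. With \(x,y,z\) denoting
the sizes of \(X,Y,Z\), Kneser's theorem gives
\[
 x+y+z\le|X-Y|+1+z\le|Q|+1,\qquad y\le x\le z,\qquad x+y>2|Q|/3.
\]

If \(|Q|=3t\), then \(x+y\ge2t+1\) and \(z\ge t+1\), which is
impossible. If \(|Q|=3t+1\), the same two bounds force \(x=z=t+1\),
\(y=t\) and \(X-Y=Q\setminus Z\). Now \(Z=X\) has only one element
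outside \(Y\), and \(X-Y\) is symmetric and contains zero. It follows
that \(Z-Z=X-Y\). This aperiodic set has \(2t<2z-1\) elements,
contrary to Kneser's theorem.

Hence \(|Q|=3k-1\) for some \(k\), and the inequalities force
\(x=y=z=k\). Thus \(Z+Z=Q\setminus Z\) is aperiodic of size \(2k-1\).
If \(k=1\), then \(Z\) is the large third of \(\Z/2\Z\). Suppose
\(k\ge2\), so that \(|Z+Z|>|Q|/2\).

Assume that \(Z+Z\) is quasi-periodic with respect to \(F\).
Then \(F\ne Q\), and exactly one coset \(w+F\) meets both \(Z\) and its
complement. Symmetry gives \(2w\in F\). If \(Z\subseteq w+F\), then
\(Z+Z\subseteq F\) has at most \(|Q|/2\) elements, a contradiction.
So \(Z\) contains a full \(F\)-coset and its negative, and
\(F\subseteq Z+Z\). The sums with a summand in a full coset form a
union of \(F\)-cosets, and all other sums lie in \(F\). This makes
\(Z+Z\) invariant under \(F\), another contradiction.

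By Kemperman's theorem, \(Z+Z\) is an arithmetic progression. Its
difference generates \(Q\), because it has more than \(|Q|/2\) terms.
Identify \(Q\) with \(\Z/(3k-1)\Z\) so that this difference is \(1\).
The complement \(Z\) is a symmetric interval of \(k\) residues avoiding
zero. Hence \(Z=\{k,\dots,2k-1\}\), which is a large third.
\end{proof}

A coset of \(C_s\) has between \(\lfloor s/3\rfloor\) and
\(\lceil s/3\rceil\) points in \(I\), and \(\lceil s/3\rceil\le s/2\)
for \(s\ge2\). Therefore
\begin{equation}\label{eq:half}
 |M(\psi)\cap(x+H)|\le|H|/2
 \qquad\text{if \(\psi\) is nontrivial on the subgroup \(H\).}
\end{equation}
For a set \(B\subseteq M(\chi)\), call
\(\epsilon=|M(\chi)\setminus B|/|\ker\chi|\) its \emph{defect}. We say
that \(B\) \emph{fills} \(\chi\) if \(B\subseteq M(\chi)\) and
\(\epsilon<1/3\). In particular, the empty set fills the trivial
character.

\begin{lemma}\label{lem:fill}
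Let \(B\) be a sum-free subset of a group \(K\).
\begin{enumerate}
\item[(a)] If \(|B|>|K|/3\), then \(B\subseteq M(\chi)\) for some
character \(\chi\). Every such \(\chi\) has order \(q\equiv2\pmod3\)
and is filled by \(B\), and the defect satisfies
\begin{equation}\label{eq:excess}
 \frac{|B|}{|K|}=\frac13+\frac{1/3-\epsilon}{q}.
\end{equation}
\item[(b)] Any two characters filled by \(B\) have the same kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
The set \(B-B\) is disjoint from \(B\cup(-B)\). So
Lemma~\ref{lem:nested}, with \(X=Y=B\) and \(Z=B\cup(-B)\), gives the
character in (a). The other assertions in (a) follow from
\eqref{eq:third}.

Suppose \(B\) fills \(\chi\) and \(\psi\). If \(\chi\) is nontrivial,
\(M(\chi)\) contains a coset of \(\ker\chi\), and more than two thirds
of that coset lies in \(B\subseteq M(\psi)\). Thus \(\psi\) is
nontrivial, and \eqref{eq:half} gives \(\ker\chi\subseteq\ker\psi\).
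Exchanging the two characters proves (b).
\end{proof}

\section{Passing to a subgroup of prime index}\label{sec:index}

For a sum-free set \(A\) and a nonempty set \(X\) in the same group,
write \(\alpha(X)=|A\cap X|/|X|\). The next lemma supplies the
deficits. Its proof applies Lemma~\ref{lem:nested} to level sets of
the coset densities. Related uses of Kneser's theorem on coset
densities appear in \cite{gr}.

\begin{lemma}\label{lem:index}
Let \(A\subseteq G\) be sum-free, and let \(K\) be a subgroup of prime
index \(p\equiv2\pmod3\) with \(\alpha(K)>1/3\). If \(A\) is not
contained in a large third of \(G\), then
\begin{equation}\label{eq:index}
 p\,\alpha(G)+\alpha(K)\le\frac{p+1}3.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fill}, the set \(A\cap K\) fills a character of
\(K\), of order \(q\equiv2\pmod3\). Let \(H\) be its kernel and
\(\epsilon\) the defect. The group \(G/H\) has order \(N=pq=3t+1\) for
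an integer \(t\). Let \(1-\delta\) be the largest value of
\(\alpha(u)\) over \(u\in G/H\). Then \(\delta\le\epsilon<1/3\). Put
\[
 L_s=\{u\in G/H:\alpha(u)>s\},\qquad Z=L_0\cup(-L_0).
\]

For \(\delta<s\le1/2\) we have
\(\varnothing\ne L_{1-s}\subseteq L_s\subseteq Z\). If \(u\in L_s\) and
\(v\in L_{1-s}\), then \(\alpha(u)+\alpha(v)>1\). By pigeonhole,
\(A-A\) contains the entire coset \(u-v\). Since \(A-A\) avoids \(A\)
and \(-A\), it follows that
\begin{equation}\label{eq:levels}
 (L_s-L_{1-s})\cap Z=\varnothing.
\end{equation}
Let \(2\sigma\) be the largest value of \(|L_s|+|L_{1-s}|\) in this
range of \(s\). No large third of \(G/H\) contains \(Z\), since its
preimage would contain \(A\). Lemma~\ref{lem:nested} therefore gives
\(2\sigma\le2N/3\), and \(\sigma\le t\) because \(2\sigma\) is an
integer. At a maximizing \(s\), equation \eqref{eq:levels} also gives
\(|Z|\le N-|L_s|\le N-\sigma\).

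Integrate over the levels, pairing \(s\) with \(1-s\) when
\(\delta<s\le1/2\). We obtain
\[
 N\alpha(G)=\int_0^{1-\delta}|L_s|\,ds
 \le\delta(N-\sigma)+(1-2\delta)\sigma
 \le\delta N+(1-3\delta)t=t+\delta.
\]
Hence \(\alpha(G)\le1/3-(1/3-\epsilon)/(pq)\). Combining this with
\eqref{eq:excess} proves \eqref{eq:index}.
\end{proof}

\section{Pairing the subgroups of a cyclic group}\label{sec:pairing}

In this section \(G=\Z/n\Z\), no prime factor of \(n\) is congruent to
\(1\) modulo \(3\), and \(A\subseteq G\) is sum-free. For \(d\in D\)
put \(f(d)=(\alpha(dG)-1/3)/d\). By \eqref{eq:nu},
\begin{equation}\label{eq:total}
 \nu(A)-\frac13=\kappa\sum_{d\in D}f(d).
\end{equation}

Call \(d\in D\) \emph{rich} if \(f(d)>0\). In that case \(A\cap dG\)
fills a character \(\chi_d\) of \(dG\). Its order
\(q(d)\equiv2\pmod3\) is determined by \(d\), by Lemma~\ref{lem:fill}.
Its kernel is \(z(d)G\), where \(z(d)=d\,q(d)\) divides \(n\). Every
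prime factor of \(q(d)\) lies in \(P\), and \eqref{eq:excess} gives
\begin{equation}\label{eq:gain}
 f(d)\le\frac1{3z(d)}.
\end{equation}
Restriction to a subgroup containing the kernel cannot increase the
defect. Thus
\begin{equation}\label{eq:restrict}
 d\mid b\mid z(d)\quad\Longrightarrow\quad
 A\cap bG\text{ fills }\chi_d|_{bG},\text{ whose kernel is }z(d)G.
\end{equation}

\subsection{Choosing partners}

For each value \(z\) taken by \(z(d)\), let \(p(z)\) be the least
prime that divides \(q(d')\) for some rich \(d'\) with \(z(d')=z\).
Applying \eqref{eq:restrict} to such a \(d'\) shows that
\begin{equation}\label{eq:witness}
 A\cap(z/p(z))G\text{ fills a character of order }p(z).
\end{equation}
In particular, this intersection is nonempty.

For a rich \(d\), put \(p=p(z(d))\). The \emph{partner} of \(d\) is
\(dp\) if \(p\nmid d\), and \(d/p\) if \(p\mid d\). It lies in \(D\).
Distinct rich numbers with the same partner use different primes
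\(p\), so they have different values of \(z\).

\begin{lemma}\label{lem:partner}
If \(e\) is the partner of a rich number \(d\), then
\(f(d)+f(e)\le0\). In particular, \(e\) is not rich.
\end{lemma}

\begin{proof}
Write \(q=q(d)\), \(z=dq\) and \(p=p(z)\). Suppose first that
\(p\nmid d\). Since \(p\mid z\), we have \(p\mid q\). The restriction of
\(\chi_d\) to \(eG=dpG\) has order \(q/p\equiv1\pmod3\). Hence
\eqref{eq:third} gives \(\alpha(eG)\le1/3-p/(3q)\), that is,
\(f(e)\le-1/(3z)\). Now use \eqref{eq:gain}.

Suppose next that \(d=ep\). We claim that \(A\cap eG\) lies in no
large third \(M(\psi)\) of \(eG\). If it did, Lemma~\ref{lem:fill}
would show that \(\psi|_{dG}\) has the same kernel as \(\chi_d\), and
so has order \(q\). The order of \(\psi\) would be \(q\) or \(pq\).
Since \(pq\equiv1\pmod3\), it would be \(q\). Then
\(\ker\psi=eqG=(z/p)G\) would be disjoint from \(A\), contrary to
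\eqref{eq:witness}. Lemma~\ref{lem:index} therefore applies to \(eG\)
and its subgroup \(dG\). It gives
\(p(\alpha(eG)-1/3)+\alpha(dG)-1/3\le0\), and we divide by \(d\).
\end{proof}

\subsection{Shared partners}

\begin{lemma}\label{lem:shared}
Suppose that \(d_1,\dots,d_h\), with \(h\ge2\), are the rich numbers
with partner \(e\). Then \(f(e)+\sum_jf(d_j)<0\).
\end{lemma}

\begin{proof}
We first show that every \(d_j\) is a multiple of \(e\). Otherwise one
of them, say \(d\), satisfies \(e=dp\) with \(p\mid q(d)\). Put
\(z=z(d)\). By \eqref{eq:restrict}, the set \(A\cap eG\) fills a
character with kernel \(zG\) and order \(z/e\equiv1\pmod3\).

Let \(d'\) be another rich number with partner \(e\). If \(d'\mid e\),
then \(A\cap eG\) also fills a character with kernel \(z(d')G\). If
\(d'=ep'\), then \(\chi_d|_{d'G}\) has order congruent to \(2\) modulo
\(3\), by Lemma~\ref{lem:fill}(a). This forces \(p'\mid z/e\), so
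\(A\cap d'G\) fills a character with kernel \(zG\). In either case
Lemma~\ref{lem:fill}(b) gives \(z(d')=z\), which is impossible.

We may now write \(d_j=ep_j\) with \(p_1<\dots<p_h\). Put
\(q_j=q(d_j)\) and \(\chi_j=\chi_{d_j}\), and let
\[
 G_0=eG,\qquad K_j=p_jG_0,\qquad H_j=\ker\chi_j=p_jq_jG_0,\qquad
 M_j=M(\chi_j)\subseteq K_j.
\]
By the choice of \(p(z)\), every prime factor of \(q_j\) is at least
\(p_j\). Also \(q_1\ne q_2\), since \eqref{eq:witness} says that
\(A\cap q_jG_0\) fills a character of order \(p_j\). We will use the
first two characters to prove that \(\alpha(G_0)<1/6\).

\paragraph{The common subgroup.}
Let \(K=K_1\cap K_2\). Since \(p_1\nmid p_2q_2\), we have
\[
 K_1+H_2=G_0,\qquad K_1\cap H_2=q_2K,\qquad |K|=q_2|H_2|/p_1,
\]
and \(\chi_2|_K\) has order \(q_2\). In particular \(M_2\cap K\) has
density \((q_2+1)/(3q_2)>1/3\) in \(K\). Let \(\lambda\) be the density
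of \((M_2\cap K)\setminus M_1\) in \(K\). This set is disjoint from
\(A\), because \(A\cap K_1\subseteq M_1\). As \(A\cap K_2\) fills
\(\chi_2\), the set has fewer than \(|H_2|/3\) elements. Hence
\begin{equation}\label{eq:lambda}
 \lambda<\frac{p_1}{3q_2}.
\end{equation}

\paragraph{The first character is nontrivial on \(q_2K\).}
Let \(m\) be the order of \(\chi_1|_K\), and suppose for a
contradiction that \(m\mid q_2\). Either \(m=q_1\), or
\(m=q_1/p_2\equiv1\pmod3\). In both cases \(m\ne q_2\).

If \(m=1\), then \(M_1\cap K\) is empty and \(\lambda>1/3\), contrary
to \eqref{eq:lambda}. If \(1<m<q_2\), then \(m\) and \(q_2/m\) are both
at least \(p_2\ge5\). So \(q_2>5p_1\), and \eqref{eq:lambda} gives
\(\lambda<1/15\). On the other hand, \(M_1\cap K\) is a union of cosets
of \(mK\), of total density at most \(1/2\) in \(K\), and \(\chi_2\) is
nontrivial on \(mK\). By \eqref{eq:half}, the density of
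\(M_1\cap M_2\) in \(K\) is at most \(1/4\). This gives
\(\lambda>1/3-1/4=1/12\), a contradiction.

Thus \(\chi_1\) has order \(s>1\) on \(q_2K\). The set \(M_2\cap K\) is
a union of cosets of \(q_2K\), so \eqref{eq:half} yields
\(\lambda\ge(q_2+1)/(6q_2)\). With \eqref{eq:lambda} we obtain
\(p_1<p_2\le q_2<2p_1\). The first primes congruent to \(2\) modulo
\(3\) are \(2,5,11,17\). Therefore
\[
 q_1\ge p_1\ge11,\qquad q_2\ge17,\qquad s\ge11,
\]
where the last bound holds because \(s\mid q_1\).

\paragraph{The density in \(G_0\).}
Intersection with \(K_1\) is a bijection from the cosets of \(H_2\) in
\(G_0\) to the cosets of \(q_2K\) in \(K_1\). Each of the latter has a
proportion at least \(\lfloor s/3\rfloor/s\ge3/11\) in \(M_1\). Let
\(\varphi\) be the proportion of cosets of \(H_2\) in \(G_0\) that are
disjoint from \(A\). Since \(A\cap K_1\) fills \(\chi_1\),
\[
 \frac3{11}\varphi\le\frac{|M_1\setminus A|}{|K_1|}
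 <\frac1{3q_1}\le\frac1{33}.
\]
Hence \(\varphi<1/9\).

The set \(M_2\) consists of \((q_2+1)/3\ge6\) cosets of \(H_2\), and
the defect of \(A\cap K_2\) is less than \(1/3\). So one of these
cosets, say \(v\), has \(\alpha(v)>17/18\). If a coset \(u\) contains
an element \(a\in A\), then \(a+(A\cap v)\) is disjoint from \(A\), and
\(\alpha(u+v)<1/18\). Averaging over \(u\in G_0/H_2\) gives
\(\alpha(G_0)\le\varphi+1/18<1/6\).

It follows that \(f(e)<-1/(6e)\). Meanwhile \eqref{eq:gain} gives
\[
 \sum_jf(d_j)\le\frac1{3e}\sum_j\frac1{p_j^2}
 \le\frac1{3e}\sum_{i\ge11}\frac1{i^2}<\frac1{30e},
\]
which proves the lemma.
\end{proof}

\section{Proof of the weighted bound}\label{sec:proof}

Let \(G\) and \(A\) be as in Proposition~\ref{prop:weighted}.

\paragraph{Cyclic groups.}
Group the rich numbers according to their partners, and add each
partner to its group. No partner is rich, so these groups are
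disjoint. By Lemmas~\ref{lem:partner} and~\ref{lem:shared}, the sum of
\(f\) over each group is at most zero. Every other \(d\in D\) has
\(f(d)\le0\). Equation \eqref{eq:total} gives \(\nu(A)\le1/3\).

\paragraph{Groups with at most one prime in \(P\).}
If \(A\) lies in a large third, then \(\nu(A)\le1/3\) by
Lemma~\ref{lem:cancel}. Assume that it does not. Then
\(\alpha(G)\le1/3\) by Lemma~\ref{lem:fill}, which settles the case
\(P=\varnothing\). Let \(P=\{p\}\) and \(K=pG\). We must prove
\begin{equation}\label{eq:one-prime}
 p\,\alpha(G)+\alpha(K)\le\frac{p+1}3,
\end{equation}
and we may assume \(\alpha(K)>1/3\). The set \(A\cap K\) then fills a
character \(\chi\) of \(K\). Its order \(q\equiv2\pmod3\) divides
\(|G|\), so it is a positive power of \(p\). The character
\(x\mapsto(q/p)\chi(px)\) of \(G\) has order \(p\). Its kernel \(K'\)
has index \(p\) and contains \(K\).

For \(x\notin K'\), put \(G_x=K+\langle x\rangle\). Then \(K\) has
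index \(p\) in \(G_x\), and \(\chi(px)\) has order \(q\). Suppose
\(A\cap G_x\subseteq M(\psi)\) for a character \(\psi\) of \(G_x\).
By Lemma~\ref{lem:fill}, \(\psi|_K\) and \(\chi\) have the same kernel.
Thus \(p\psi(x)\) has order \(q\), and \(\psi(x)\) has order \(pq\)
because \(p\mid q\). Since \(|G_x/\ker\chi|=pq\), the order of \(\psi\)
is \(pq\equiv1\pmod3\). Hence \(A\cap G_x\) lies in no large third of
\(G_x\), and Lemma~\ref{lem:index} gives
\[
 2\alpha(K)+\sum_{i=1}^{p-1}\alpha(ix+K)
 =p\,\alpha(G_x)+\alpha(K)\le\frac{p+1}3.
\]
If \(x\) is uniform outside \(K'\), then each \(ix+K\) is a uniform
coset of \(K\) outside \(K'\). The mean of the sum over \(i\) is
therefore \((p-1)\alpha(G\setminus K')=p\,\alpha(G)-\alpha(K')\). We
obtain
\[
 p\,\alpha(G)+2\alpha(K)-\alpha(K')\le\frac{p+1}3.
\]
This proves \eqref{eq:one-prime} when \(\alpha(K')\le\alpha(K)\).
Otherwise \(\alpha(K')>\alpha(K)>1/3\), and \eqref{eq:one-prime}
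follows from Lemma~\ref{lem:index} applied to \(G\) and \(K'\).
Proposition~\ref{prop:weighted} now holds in both cases, and with it
Theorems~\ref{thm:cyclic} and~\ref{thm:general}. \qed

\end{document}
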